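\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\title[Yang-Mills in Lorenz gauge]{The sharp range of local well-posedness for the Yang-Mills equation in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $(n+1)$-dimensional Yang-Mills equation in Lorenz gauge with large data in $H^{r+1}\times H^r$, where $r$ exceeds the scaling exponent $\frac n2-2$. We prove local well-posedness with $(A,\partial_tA)\in H^s\times H^{s-1}$ and $(F,\partial_tF)\in H^r\times H^{r-1}$ if $s\le r+1$, $2r-s>\frac{n-7}{4}$ and, for $n=3$, $r>-\frac{3}{10}$. The statement is false if one of these inequalities is strictly reversed. In particular all subcritical data are covered for $n\ge4$. For $n=3$, with a weaker norm for $\partial_tF$, the result extends to $r>-\frac13$, that is, to initial potentials in $H^{\frac23+}$.
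\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.5em}{\it Mathematics Subject Classification:} 35Q40, 35L70}

\section{Introduction}

Let $\mathcal G$ be a compact matrix group, for instance $SO(m)$ or $SU(m)$, and let $g$ be its Lie algebra. We work on $\R^{1+n}$, $n\ge3$, with the metric $diag(-1,1,\dots,1)$. Repeated Greek indices are summed from $0$ to $n$ and repeated Latin indices from $1$ to $n$, and $\partial_0=\partial_t$. A potential $A_\alpha:\R^{1+n}\to g$ determines the covariant derivative $D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,]$ and the curvature
\begin{equation}\label{curv}
F_{\alpha\beta}=F_{\alpha\beta}[A]=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]\,.
\end{equation}
The Yang-Mills equation
\begin{equation}\label{YM}
D^\alpha F_{\alpha\beta}=0
\end{equation}
is invariant under the gauge transformations $A_\alpha\mapsto V^{-1}(A_\alpha V+\partial_\alpha V)$, $F\mapsto V^{-1}FV$. Our subject is its Cauchy problem in the Lorenz gauge $\partial^\alpha A_\alpha=0$, with $A(t)\in H^s$ and $F(t)\in H^r$. The scale invariant exponents are $s=\frac n2-1$ and $r=\frac n2-2$.

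For $n=3$ the finite energy problem was solved by Klainerman and Machedon \cite{KM}. Tao \cite{T} treated small initial potentials in $H^{\frac34+}$ in temporal gauge, and Oh and Tataru \cite{OT} removed the smallness assumption. To our knowledge $\frac34$ has remained the best exponent for general Sobolev data in any gauge, cf.\ \cite{G}. For $n\ge4$ the critical regularity has been reached in other gauges by Krieger-Sterbenz \cite{KrSt}, Krieger-Tataru \cite{KrT} and Oh-Tataru \cite{OT}.

Less is known in Lorenz gauge, where the term $[A^\alpha,\partial_\beta A_\alpha]$ is not a null form. For $n=3$ Selberg and Tesfahun \cite{ST} obtained $(s,r)=(1-,0)$, and Tesfahun \cite{Te} obtained $(\frac67+,-\frac1{14}+)$. The work closest to ours is that of Pecher \cite{P}, who reached $(\frac34+,-\frac18+)$ for $n=3$ and $(\frac n2-\frac78+,\frac n2-\frac74+)$ for $n\ge4$. (In \cite{H1} the pair $(\frac57+,-\frac17+)$ is attributed to him. It also lies inside the range below.) Results closer to scaling concern other classes of data: Fourier-Lebesgue data \cite{P1}, data with angular regularity \cite{St}, \cite{H1}, and small Besov data for $n\ge6$ \cite{St1}. In the negative direction, Hong \cite{H2} used a Knapp example to show that for $n=3$ and $2r-s<-1$ the flow map of the wave system for $(A,F)$ is not $C^2$.

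Here we determine the range of $(s,r)$ with $r>\frac n2-2$ in every dimension, apart from its boundary (Theorems \ref{Thm1} and \ref{Thm2}). For $n\ge4$ every $r>\frac n2-2$ is allowed. For $n=3$ the threshold in the regularity class of \cite{P} is $r=-\frac3{10}$, and not the scaling exponent. If less is required of $\partial_tF$, we reach initial potentials in $H^{\frac23+}$.

The main cases are $n=3,4$. There we first solve (\ref{YM}) in a gauge $\partial^\alpha B_\alpha=G(B)$, where $G$ is quadratic and is chosen so that the bad term becomes a null form. In this gauge no regularity is lost. For the most delicate interaction we insert the equation for the low frequency factor and estimate a quadrilinear form. This idea comes from Machedon-Sterbenz \cite{MS}, see also \cite{AFS1} and \cite{KrT}. We then return to the Lorenz gauge by solving an equation of wave map type. Its solution is in general not in $H^{\frac n2}$. However, the part responsible for this is concentrated in narrow sectors of frequency space, and we use norms which record this. For $n\ge5$ no null structure is needed, and our argument is an adaptation of those of Tataru \cite{Ta}, Klainerman-Tataru \cite{KT} and Klainerman-Selberg \cite{KS}.

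Section 2 contains the results and Section 3 the linear and multilinear tools. In Section 4 we change the gauge and reduce Theorem \ref{Thm1} to a list of nonlinear estimates. These are proved in Section 5 for $n\ge5$ and in Section 6 for $n=3,4$. The counterexamples are given in Section 7.

\section{Main results}

With $\Box=\partial^\alpha\partial_\alpha=-\partial_t^2+\Delta$, equation (\ref{YM}) reads
\begin{equation}\label{YM2}
\Box A_\beta=D_\beta\partial^\alpha A_\alpha-2[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,\partial_\beta A_\alpha]-[A^\alpha,[A_\alpha,A_\beta]]\,.
\end{equation}
In Lorenz gauge this becomes
\begin{equation}\label{YM3}
\Box A_\beta=-2[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,\partial_\beta A_\alpha]-[A^\alpha,[A_\alpha,A_\beta]]\,.
\end{equation}
We prescribe $A(0)=a$ and $\partial_tA(0)=\dot a$. Data $(a,\dot a)\in H^{r+1}\times H^r$ are called \emph{admissible} if they satisfy the constraints
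\begin{equation}\label{Const}
\dot a_0=\partial^ja_j\,,\qquad\partial^je_j+[a^j,e_j]=0\,,\qquad\text{where } e_j=\dot a_j-\partial_ja_0+[a_0,a_j]\,.
\end{equation}
By \emph{smooth} we always mean of class $H^\infty$ in $x$.

\begin{theorem}\label{Thm1}
Let $n\ge3$ and
\begin{equation}\label{range}
r>\frac n2-2\,,\qquad s\le r+1\,,\qquad 2r-s>\frac{n-7}4\,.
\end{equation}
If $n=3$, assume in addition $r>-\frac3{10}$. For every $R>0$ there is $T>0$ with the following properties. Smooth admissible data with $\|(a,\dot a)\|_{H^{r+1}\times H^r}<R$ have a unique smooth solution of (\ref{curv}),(\ref{YM}) in Lorenz gauge on $[0,T]$. The map $(a,\dot a)\mapsto(A,F)$ has a unique continuous extension to all admissible data of norm less than $R$, with
\begin{align*}
A&\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})\,,\\
F&\in C^0([0,T],H^r)\cap C^1([0,T],H^{r-1})\,.
\end{align*}
The extension is Lipschitz continuous, and $(A,F)$ satisfies (\ref{curv}),(\ref{YM}) and $\partial^\alpha A_\alpha=0$ in the sense of distributions.

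If $n=3$ and $-\frac13<r\le-\frac3{10}$, the same holds with $H^{r-1}$ replaced by $H^{-p}$, for any $p>-\half-6r$.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $g$ be non-abelian, $n\ge3$, $r>\frac n2-2$ and $s\le r+1$. Assume that
$$\text{(a)}\quad 2r-s<\frac{n-7}4\qquad\text{or}\qquad\text{(b)}\quad n=3\,,\ r<-\frac3{10}\,.$$
Then for every sufficiently small $t_0>0$ there is a sequence of smooth admissible data tending to $0$ in $H^{r+1}\times H^r$, whose solutions in Lorenz gauge exist on $[0,t_0]$ and satisfy
$$\|A(t_0)\|_{H^s}+\|\partial_tF(t_0)\|_{H^{r-1}}\to\infty\,.$$
\end{theorem}

\noindent{\bf Remarks:} 1. Theorem \ref{Thm1} contains all exponents of \cite{P}. Near the lower end of the range of $r$ it gives $(s,r)=(\frac25+,-\frac3{10}+)$ for $n=3$, $(\frac34+,0+)$ for $n=4$, and $(\frac n2-1+,\frac n2-2+)$ for $n\ge5$. The potential loses no regularity if $r>\frac{n-3}4$, which is automatic for $n\ge5$. The condition $s\le r+1$ is necessary already at $t=0$.\\
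2. For rough data, uniqueness means that the solution is the unique limit of smooth solutions.\\
3. We do not decide the boundary cases $2r-s=\frac{n-7}4$, $r=\frac n2-2$ and, for $n=3$, $r=-\frac3{10}$. We also leave open whether for $n=3$ and $-\half<r\le-\frac13$ some weaker statement holds which makes no claim on $\partial_tF$. In that range (\ref{range}) forces $s+r<0$, so that $[A^\alpha,F_{\alpha\beta}]$ is no longer defined as a product of Sobolev functions.

\medskip
We use the following notation. The space-time Fourier transform is $\wh u$ and the spatial one is $\wt u$. We write $u[t]=(u(t),\partial_tu(t))$ and $u_T=1_{[0,T]}u$, where always $T\le1$. For $k=(\tau,\xi)$ we set
$$w(k)=\ang{|\tau|-|\xi|}\,,\quad\omega(k)=\mathrm{sgn}(\tau)\frac{\xi}{|\xi|}\,,\quad L(k)=(1,\omega(k))\,,\quad k^*=(\mathrm{sgn}(\tau)|\xi|,\xi)\,.$$
A dot between space-time vectors is the Minkowski product. The multipliers $\Lambda$ and $\Lambda_+$ have the symbols $\ang\xi$ and $\ang k$, and $\|u\|_{H^{l,b}}=\|\ang\xi^lw^b\wh u\|_{L^2}$. An exponent $x+$ stands for $x+\epsilon$ with arbitrarily small $\epsilon>0$, and $x-$ stands for $x-\epsilon$ with sufficiently small $\epsilon>0$. Finally
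$$\sigma=r+1\,,\quad\gamma=\sigma-\frac n2+1\,,\quad\gamma_1=\min(\gamma,\tfrac12)\,,\quad\kappa_0=\begin{cases}\gamma_1&\text{if } n\ge4\,,\\ \frac32\gamma_1-\frac14&\text{if } n=3\,.\end{cases}$$
In Sections 3 to 6 we assume $\gamma>0$, and $\gamma>\frac16$ if $n=3$. Then $0<\kappa_0\le\gamma_1$ and $\frac32-2\sigma\le\gamma-\kappa_0$. Consequently
\begin{equation}\label{hh}
\min(\lambda/\mu,\mu)^{\half}(\mu/\lambda)^{2\sigma-1}\lesssim\mu^{\gamma-\kappa_0+}\lambda^{0-}\qquad\text{for } 1\le\mu\le\lambda\,.
\end{equation}

\section{Preliminaries}

We use the Sobolev multiplication law without comment: $H^{s_1}\cdot H^{s_2}\subset H^{-s_0}$ if $s_0+s_1+s_2>\frac n2$ and the sum of any two of the exponents is nonnegative.

Let $\lambda,d\ge1$ be dyadic. A \emph{$(\lambda,d)$-piece} is a function $0\le f\in L^2(\R^{1+n})$ on whose support $\ang\xi\sim\lambda$, $w\sim d$ and $\tau$ has a fixed sign. We put $\|f\|_*=d^{\half}\|f\|_{L^2}$, and say that $f$ \emph{lives in} $S\subset\R^n$ if $\xi\in S$ on its support. A \emph{$\rho$-tube} is the $O(\rho)$-neighbourhood of a line through the origin. An \emph{$\ell\times\rho$-box}, where $\rho\le\ell$, is a box in any position with one side $O(\ell)$ and $n-1$ sides $O(\rho)$.

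Suppose that one of three frequencies with sum zero is confined to a box. Then we may cut the other two into translates of this box and sum by Cauchy-Schwarz. We call this \emph{tiling}. Below, $f_j$ is a $(\lambda_j,d_j)$-piece, $\omega_j=\omega(k_j)$, and $\angle_{ij}$ is the angle between $\omega_i$ and $\omega_j$.

The following estimates are of a known type, see Selberg \cite{S} for $n=3$.

\begin{prop}\label{bil}
Let $f_1$ live in $S$. The estimate
\begin{equation}\label{B}
\Big\|\int_{k_1+k_2=k}q\,f_1(k_1)f_2(k_2)\Big\|_{L^2_k}\lesssim C\,\|f_1\|_*\|f_2\|_*
\end{equation}
holds in the following cases:\\
(a) $q=1$ and $C^2=|S|/\max(d_1,d_2)$;\\
(b) $q=\angle_{12}$ and $C^2=\lambda_1^{n-1}\,|\{\xi/|\xi|:\xi\in S\}|$;\\
(c) $q=\angle_{12}^{\half}$, $S$ is an $\ell\times\rho$-box and $C^2=\ell\rho^{n-2}$.
\end{prop}
\begin{proof}
By Cauchy-Schwarz it suffices to show $\int q^2dk_1\lesssim C^2d_1d_2$ for fixed $k$, the integral being taken over the support. The $\tau_1$-integration gives $\min(d_1,d_2)$, which proves (a). It also forces $|\Phi(\xi_1)-\tau|\lesssim\max(d_1,d_2)$, where $\Phi(\xi_1)=\pm_1|\xi_1|\pm_2|\xi-\xi_1|$. We have $\nabla\Phi=\omega_1-\omega_2$, so the radial derivative of $\Phi$ is $\pm_1(1-\cos\angle_{12})$. Integration in polar coordinates gives (b). For (c) we use $\angle_{12}\lesssim\sum_i|\partial_i\Phi|$ in coordinates parallel to the edges of $S$, and integrate the $i$-th term first in the $i$-th variable. On any line $\Phi$ has boundedly many intervals of monotonicity, and every face of $S$ has measure $O(\ell\rho^{n-2})$.
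\end{proof}

\begin{Cor}\label{bil2}
Let $1\le\rho'\le\rho$, and let $f_2$ live in a $\rho'$-tube. Then (\ref{B}) holds with
$$q=\angle_{12}+\Big(\frac{d_1}{\lambda_1}\Big)^{\half}+\min\Big(1,\frac\rho{\lambda_1}+\frac\rho{\lambda_2}\Big)\,,\qquad C=\min(\rho,\lambda_1)\min(\rho',\lambda_1)^{\frac{n-3}2}\lambda_1^{0+}\,.$$
\end{Cor}
\begin{proof}
The first two summands give $\min(\rho',\lambda_1)^{\frac{n-1}2}$, the first by (b) and the second by (a) and tiling. For the third let $\nu=\min(\lambda_1,\lambda_2)$. Where $\angle_{12}\sim\phi\ge\nu^{-1}$, we cut both functions into sectors of angle $\phi$. Then (b) gives for $q=1$ the constant
$$\phi^{-1}\min(\rho',\nu\phi)^{\frac{n-1}2}\lesssim\nu\min(\rho',\nu)^{\frac{n-3}2}\,.$$
Where $\angle_{12}\le\nu^{-1}$, part (a) gives $\nu^{\half}$ in the same way. Now sum over dyadic $\phi$ and multiply by $\min(1,\rho/\nu)$.
\end{proof}

Next we consider
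$$I=\int_{k_0+k_1+k_2=0}f_0(k_0)f_1(k_1)f_2(k_2)\,.$$
Let $\lambda=\max\lambda_j$ and $\mu=\min\lambda_j$, and let $d\ge d'$ be the two largest of the $d_j$. We set
\begin{gather*}
\Theta=\min(1,d/\mu)^{\half}\,,\qquad\rho=\mu\Theta\,,\qquad\eta=\min(1,\mu/d)^{\half}\,,\\
\Xi=\min(\lambda/\mu,d/d')\,,\qquad K=\mu^{\frac n2-1}\Theta^{\frac{n-5}2}=\frac{(\mu\rho^{n-1})^{\half}}{\min(d,\mu)}\,.
\end{gather*}
On the support of the integrand
\begin{equation}\label{G1}
\angle_{ij}\lesssim\Theta\,,\qquad|\xi_i\wedge\xi_j|\lesssim\lambda\rho\,.
\end{equation}
Indeed, if $\tau_i,\tau_j$ are the two with equal sign, then $\min(|\xi_i|,|\xi_j|)\angle_{ij}^2\sim|\xi_i|+|\xi_j|-|\xi_i+\xi_j|\lesssim d$, and the third direction lies between $\omega_i$ and $\omega_j$. Moreover the three wedge products have the same modulus.

We call $f_j$ \emph{dominant} if $d_j\gg d'$. If, say, $f_0$ is dominant, then $w(k_1^*+k_2^*)\sim d$. Computing the Minkowski square of $k_1^*+k_2^*$ and using the triangle inequality, we find
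\begin{equation}\label{G2}
\lambda_1\lambda_2\angle_{12}^2\gtrsim d\max(\lambda_0,d)\,,\qquad\text{and either } d\lesssim\mu\ \text{ or }\ d\sim\lambda\gg\lambda_0\,.
\end{equation}
The interaction is called \emph{critical} if $\mu\ll\lambda$, $d\lesssim\mu$ and the factor of frequency $\mu$ is dominant. In this case the angle between the other two factors is $\sim\rho/\lambda$.

\begin{prop}\label{tri}
Let $\|f_j\|_*\le1$. For $j=1,2$ let $f_j$ live in a $\rho_j$-tube, where $1\le\rho_j\le\infty$. Put $\delta_j=\min(1,\rho_j/\rho)$ and $\delta=\min(\delta_1,\delta_2)$. Then
\begin{align}
I&\lesssim(dd')^{-\half}(\mu\rho^{n-1})^{\half}\,\delta\,,\label{T1}\\
d_jI&\lesssim\frac\lambda{\lambda_j}(\mu\rho^{n-1}\delta_1\delta_2)^{\half}&&\text{for } j=0,1,2,\label{T2}\\
I&\lesssim K\eta\,(\delta_1\delta_2)^{\half}&&\text{in the noncritical case,}\label{T3}\\
I&\lesssim K\,(\Xi\delta)^{\half}&&\text{in the critical case.}\label{T4}
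\end{align}
If in the critical case the low frequency factor is at most $d^{-1}m(\xi)$, with $\|m\|_{L^2}\le1$, then
\begin{equation}\label{T5}
I\lesssim K\delta^{\half}\,.
\end{equation}
In these estimates any one of the three norms may be replaced by its supremum over sectors of angle $\Theta$.

Finally, let the interaction be critical with low frequency factor $f_j$, $j\in\{1,2\}$, and let $0\le\theta\le\half$. Assume $\|1_{\omega\in c}f_0\|_*\lesssim\phi^\theta$ for all caps $c$ of radius $\phi\ge\lambda^{-\half}$. Then
\begin{equation}\label{T6}
I\lesssim K\,\Theta^\theta\,\Xi^{\half-\theta}\,\delta_j^{\half}\mu^{0+}\,.
\end{equation}
\end{prop}
\begin{proof}
By (\ref{G1}) we may restrict all factors to one sector of angle $O(\Theta)$. To sum over the sectors we need Cauchy-Schwarz in only two factors, which explains the statement about suprema. The factor of frequency $\mu$ now lives in a $\mu\times\rho$-box. By tiling, the other two live in translates of it, and hence in $\rho$-tubes. After a second tiling all three live in $\mu\times\delta\rho$-boxes.

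We put the factor with the largest modulation in $L^2$ and apply Proposition \ref{bil} to the other two. Part (a) gives (\ref{T1}). This implies (\ref{T2}) if $f_j$ is not dominant, and (\ref{T3}) if no factor is dominant.

Let $f_j$ be dominant. One of the other two factors lives in a $\max(\delta_1,\delta_2)\rho$-tube, and also within $O(\delta\rho)$ of a two-dimensional subspace. Hence (b) applies with $C^2\lesssim\rho^{n-1}\delta^{n-2}\max(\delta_1,\delta_2)\le\rho^{n-1}\delta_1\delta_2$. By (\ref{G2}) and $\lambda_0\lambda_1\lambda_2\sim\lambda^2\mu$ we get
$$dI\lesssim\frac\lambda{(\lambda_j\max(\lambda_j,d))^{\half}}(\mu\rho^{n-1}\delta_1\delta_2)^{\half}\,.$$
This completes the proof of (\ref{T2}) and (\ref{T3}). In the critical case (c) gives $I\lesssim K(\delta\lambda/\mu)^{\half}$, which together with (\ref{T1}) is (\ref{T4}). Estimate (\ref{T5}) follows from Young's inequality in $\xi$, because $\|f\|_{L^2_\xi L^1_\tau}\lesssim\|f\|_*$.

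For (\ref{T6}) we use an $L^2$ argument in the manner of C\'ordoba. Let $j=1$. As before we work in one sector, so that $f_1$ lives in a $\mu\times\delta_1\rho$-box. Cover the sector by caps $c$ of radius
$$\phi_0=\Theta/\Xi\sim\max(\rho/\lambda,d'/\rho)\gtrsim\lambda^{-\half}\,.$$
Let $f_{2,c}$ be the restriction of $f_2$ to $c$, and $f_{0,c}$ that of $f_0$ to a fixed dilate of $c$. Call their $\|\cdot\|_*$-norms $x_c$ and $y_c$. Let $g_c$ be the restriction of $f_{2,c}*f_{0,c}$ to $-\mathrm{supp}\,f_1$. We claim that
$$\ang{g_c,g_{c'}}_{L^2}\lesssim\frac{\mu(\delta_1\rho)^{n-2}}{\phi_0+\mathrm{dist}(c,c')}\,x_cy_cx_{c'}y_{c'}\,.$$
If $\mathrm{dist}(c,c')\lesssim\phi_0$, this follows from (a) and (c) as above. Otherwise we tile both convolutions, and use Plancherel's theorem and $|\int u_1v_1\bar u_2\bar v_2|\le\|u_1v_2\|_{L^2}\|u_2v_1\|_{L^2}$. In this way a tile of $f_{2,c}$ is paired with a tile of $f_{0,c'}$, and conversely. Part (c) then gives the claim.

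Now use $2x_cy_cx_{c'}y_{c'}\le x_c^2y_{c'}^2+x_{c'}^2y_c^2$ and the assumption on $f_0$. With a sum over dyadic $\phi$ we obtain
$$\Big\|\sum_cg_c\Big\|_{L^2}^2\lesssim\mu(\delta_1\rho)^{n-2}\sum_{\phi_0\le\phi\lesssim\Theta}\phi^{2\theta-1}\lesssim\mu^{1+}\rho^{n-2}\delta_1\phi_0^{2\theta-1}\,.$$
Since $I\le\|f_1\|_{L^2}\|\sum g_c\|_{L^2}$, this is (\ref{T6}).
\end{proof}

The following product estimates belong to the family studied in \cite{AFS} and \cite{P}.

\begin{Cor}\label{prod}
Let $0\le\kappa<\kappa_0$ and $b=\half-$. Then
\begin{align}
H^{\sigma,b}\cdot H^{\sigma-1,b}&\subset H^{\sigma+\kappa-\frac32,0}\,,\label{P1}\\
H^{\sigma,b}\cdot H^{\sigma,b}&\subset H^{\sigma+\kappa-\half,0}\,,\label{P2}\\
H^{\sigma-\half,0}\cdot H^{\sigma,b}&\subset H^{\sigma-1,\kappa-\half}\,.\label{P3}
\end{align}
\end{Cor}
\begin{proof}
Use (\ref{T1}) if $f_j$ is not dominant, and (\ref{T3}) or (\ref{T4}) if it is. This gives
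$$d_j^{\half}I\lesssim\mu^{\frac{n-1}2}\min(\lambda/\lambda_j,\mu)^{\half}\min(1,\lambda/d)^{\half}\,.$$
We let $f_j$ be the factor whose modulation exponent is $0$, insert the weights and sum over the modulations. For (\ref{P1}) with output frequency $\mu$ the result is $\lambda^{0+}\mu^{\kappa-\gamma}$ times the left side of (\ref{hh}). In all other cases of (\ref{P1}) and (\ref{P3}) it is $\lesssim\lambda^{0+}\mu^{\kappa-\gamma}(\mu/\lambda)^{\half-\kappa}$. Both bounds are $\lesssim\lambda^{0-}$. Finally (\ref{P2}) follows from (\ref{P1}) by the Leibniz rule.
\end{proof}

We now define the function spaces. They depend on a number $0<\kappa<\half$.

\begin{Def}
Let $0\le\theta\le\half$. For a function $m(\xi)$ put
$$\|m\|_{l,\theta}^2=\sum_\lambda\Big(\lambda^l\inf\sum_i(\rho_i/\lambda)^\theta\|m_i\|_{L^2}\Big)^2\,.$$
The infimum is taken over all majorizations $1_{\ang\xi\sim\lambda}|m|\le\sum m_i$ in which $m_i\ge0$ is supported within distance $\rho_i\ge\lambda^{\half}$ of a line through the origin. We set
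$$\|u\|_{H^l_\theta}=\|\wt u\|_{l,\theta}\,,\quad\|u\|_{H^{l,b}_\theta}=\big\|\,\|w^b\wh u\|_{L^2_\tau}\big\|_{l,\theta}\,,\quad\|u\|_{Y^l_\theta}=\|\Lambda_+u\|_{H_\theta^{l-1,\half+\kappa}}\,.$$
For a function on $[0,T]\times\R^n$, the $Y^l_\theta$-norm is the infimum over all extensions. For such a function, $\|u\|_{X^l}$ is the infimum of $\|\ang\xi^lw^{\half+\kappa}m_1\|_{L^2_k}+\|\ang\xi^lm_2\|_{L^2_\xi}$ over all $m_1,m_2\ge0$ with
\begin{equation}\label{X}
|\wh{u_T}(k)|\le m_1(k)+w(k)^{-1}m_2(\xi)\,,\qquad\sup_{0\le t\le T}|\wt u(t,\xi)|\le m_2(\xi)\,.
\end{equation}
\end{Def}

We have $H^l\subset H^l_\theta\subset H^{l-\frac\theta2}$, and Bernstein's inequality gives $H^l_\theta\subset L^\infty$ for $l>\frac n2$. The $Y^l_\theta$-norm controls $\sup_t\|u[t]\|_{H^l_\theta\times H^{l-1}_\theta}$.

\begin{prop}\label{lin}
Let $\kappa<\kappa'<\half$, $0\le b<\half$ and $R=\|u[0]\|_{H^l\times H^{l-1}}$. Then
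\begin{align}
\|u\|_{X^l}+\|\partial_tu\|_{X^{l-1}}&\lesssim R+\|(\Box u)_T\|_{H^{l-1,\kappa-\half}}\,,\label{L1}\\
\|u\|_{Y^l_\theta}&\lesssim R+\|(\Box u)_T\|_{H^{l-1,\kappa-\half}_\theta}\,,\label{L2}\\
\|u_T\|_{H_\theta^{l,\kappa-\half}}&\lesssim T^{0+}\|u\|_{H_\theta^{l,\kappa'-\half}}\,,\label{L3}\\
\|u_T\|_{H^{l,b}}&\lesssim T^{0+}\|u\|_{X^l}\,.\label{L4}
\end{align}
\end{prop}
\begin{proof}
For $\theta=0$ the estimates (\ref{L2}) and (\ref{L3}) are standard, see \cite[Section 5]{KS} and \cite[Section 2.6]{T1}. They hold for each fixed $\xi$ with a uniform constant, and therefore for every $\theta$.

For (\ref{L1}) let $f=|\wh{(\Box u)_T}|$ and $v=(\partial_t\pm i|\nabla|)u$. Then $(\partial_t\mp i|\nabla|)v=-\Box u$, so that
$$\sup_t|\wt v|\lesssim|\wt v(0)|+\int w^{-1}f\,d\tau\,,\qquad|\wh{v_T}|\lesssim w^{-1}\big(f+\sup_t|\wt v|\big)\,.$$
This controls $\partial_tu$ and $\nabla u$. For $|\xi|\le1$ we recover $u$ by integrating $\partial_tu$. Finally, $X^l$ controls $\|u_T\|_{H^{l,b}}$ for all $b<\half$, with a factor $T^{\half}$ if $b=0$. Interpolation gives (\ref{L4}).
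\end{proof}

\begin{prop}\label{fix}
We have $H_\theta^{s_1+\frac\theta2}\cdot H^{s_2}\subset H^{-s_0}$, provided $s_0+s_2\ge0$, $s_1+s_0>0$, $s_1+s_2>0$ and
$$\min\big(s_0+s_1+s_2+\tfrac\theta2\,,\ s_0+2(s_1+s_2)\,,\ s_2+2(s_0+s_1)\big)>\frac n2\,.$$
\end{prop}
\begin{proof}
Let the first factor have frequency $\lambda_1$ and live in a $\rho_1$-tube. By tiling and Young's inequality the dyadic trilinear form on $L^2$ has norm $\lesssim\mu^{\frac n2}\min(1,\rho_1/\mu)^\theta$. Since $\rho_1\ge\lambda_1^{\half}$, inserting the weights gives
$$\mu^{\frac n2}\min(1,\lambda_1^{\half}/\mu)^\theta\,\lambda_0^{-s_0}\lambda_1^{-s_1}\lambda_2^{-s_2}\,.$$
If $\lambda_1=\mu$, this is $\lesssim\mu^{0-}$. Otherwise it is $\lesssim\lambda^{0-}$, as one sees by checking $\mu=1$, $\mu=\lambda^{\half}$ and $\mu=\lambda$.
\end{proof}

The last tool is proved in the appendix. A related approximation result for $n=3$ is used in \cite{G}.

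\begin{prop}\label{dense}
For $r>\frac n2-2$ the smooth admissible data are dense in the admissible data in $H^{r+1}\times H^r$.
\end{prop}

\section{Reformulation of the problem and null structure}

In Sections 4 to 6 all solutions are smooth, and they may take values in arbitrary complex matrices. This generality is needed in Section 7.

Let $n=3$ or $n=4$. For a potential $B=(B_0,\mathbf B)$ put
$$J_\beta=[B^\alpha,\partial_\beta B_\alpha]\,,\qquad G=\Lambda^{-2}\partial^jJ_j\,,\qquad\HH=\mathrm{ad}B^\alpha\,\mathrm{ad}B_\alpha+\mathrm{ad}\,G\,.$$
In the gauge
\begin{equation}\label{gauge}
\partial^\alpha B_\alpha=G
\end{equation}
equation (\ref{YM2}) becomes
\begin{equation}\label{B1}
\Box B_\beta=\M_\beta+\partial_\beta G\,,\qquad\M_\beta=-2[B^\alpha,\partial_\alpha B_\beta]+J_\beta-\HH B_\beta\,.
\end{equation}
The reason for this choice of $G$ is the identity
\begin{equation}\label{Rb}
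J_\beta+\partial_\beta G=\Lambda^{-2}J_\beta+\Lambda^{-2}\partial^j\big([\partial_\beta B^\alpha,\partial_jB_\alpha]-[\partial_jB^\alpha,\partial_\beta B_\alpha]\big)\,.
\end{equation}
Its right side is a null form, up to a lower order term. By (\ref{Rb}), the system (\ref{B1}) is a semilinear wave system. The energy method solves it locally in $H^m\times H^{m-1}$ for $m>\frac n2$, with persistence of regularity.

Given smooth admissible data, we solve (\ref{B1}) with $B(0)=a$, $\partial_tB_j(0)=\dot a_j$ and $\partial_tB_0(0)=\partial^ja_j-G(0)$. With $C=\partial^\alpha B_\alpha-G$, the system says $D^\alpha F_{\alpha\beta}[B]+D_\beta C=0$. Hence $D^\beta D_\beta C=0$, and $C[0]=0$ by (\ref{Const}). So $C=0$, and $B$ satisfies (\ref{gauge}) and (\ref{YM}). In particular the Gauss law holds:
\begin{equation}\label{Gauss}
\partial^j\partial_tB_j-\Delta B_0+E=0\,,\qquad E=\partial^j[B_0,B_j]+[B^j,F_{0j}[B]]\,.
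\end{equation}
Together with (\ref{gauge}) it yields
\begin{equation}\label{B0}
(\partial_t+\Lambda)B_0=\partial^jB_j-\Lambda^{-1}\partial^j\partial_tB_j+h\,,\qquad h=\Lambda^{-1}(B_0-E)-G\,.
\end{equation}

Next let $W=V^{-1}$ and
\begin{equation}\label{AV}
A_\alpha=W(B_\alpha V+\partial_\alpha V)\,,\qquad F=WF[B]V\,.
\end{equation}
Then $\partial^\alpha A_\alpha=0$ if and only if
\begin{equation}\label{V}
\Box V=\partial^\alpha V\,W(\partial_\alpha V+B_\alpha V)-B^\alpha\partial_\alpha V-GV\,.
\end{equation}
We solve this with $V[0]=(1,0)$, so that $A[0]=(a,\dot a)$. We also have $\Box W=-W(\Box V)W-2W\partial^\alpha V\partial_\alpha W$. Thus every entry of $\Box V$ and $\Box W$ is a sum of terms
\begin{equation}\label{form}
P\,\partial^\alpha u\,\partial_\alpha v\,,\qquad P\,B^\alpha\partial_\alpha u\,,\qquad P\,G\,.
\end{equation}
Here $u,v$ are entries of $V-1$ or $W-1$, $P$ is a polynomial in such entries, and $B^\alpha$ and $G$ stand for one of their entries.

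For $n\ge5$ we take $G=0$, $V=1$ and $A=B$. The argument above then shows that the solution of (\ref{YM3}) satisfies the Lorenz condition.

\medskip
\noindent{\bf Choice of the exponents.} We may assume that $s$ is close to $\min(\sigma,2\sigma-\frac{n+1}4)$. In particular $s>\sigma-\frac13$ if $n=3$, $s\ge\sigma-\frac14$ if $n=4$, and $s=\sigma$ if $n\ge5$. For $n\ge5$ we fix any $0<\kappa<\kappa'<\kappa_0$. For $n=3,4$ we put
$$\theta=\min\big(\tfrac12,2(\sigma-s)\big)\,,\qquad l=s+1+\frac\theta2=:\frac n2+\gamma'\,.$$
Then
\begin{equation}\label{par1}
0<\gamma'\le\gamma\,,\qquad l-\theta\ge\sigma\,,\qquad\gamma'-2\gamma+\frac{5-n}4-\frac\theta2<0\,.
\end{equation}
The last inequality is exactly $2r-s>\frac{n-7}4$. We choose
\begin{equation}\label{par2}
0<\kappa<\kappa'<\min(\kappa_0,\gamma')\qquad\text{with}\qquad\kappa_1:=\max(\kappa',\tfrac12-\theta)-\kappa<\gamma\,.
\end{equation}
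For $n=3$ the second condition is automatic, because $\theta=\half$ or $\theta>1-2\gamma$. For $n=4$ we have $\gamma'=\gamma$ and $\theta>\half-2\gamma$, so it holds if $\kappa$ is close to $\kappa_0$.

\medskip
\noindent{\bf The nonlinear estimates.} For $n\ge5$ let $\|A\|=\|A\|_{X^\sigma}+\|\partial_tA\|_{X^{\sigma-1}}$. We shall prove for solutions of (\ref{YM3}) that
\begin{equation}\label{N0}
\|(\Box A)_T\|_{H^{\sigma-1,\kappa'-\half}}\lesssim\|A\|\,.
\end{equation}
For $n=3,4$ let $\|B\|=\|B\|_{X^\sigma}+\|\partial_t\mathbf B\|_{X^{\sigma-1}}+\|\mathbf B\|_{Y^\sigma_0}$ and $\N=H_\theta^{l-1,\kappa'-\half}$. We shall prove for solutions of (\ref{gauge}),(\ref{B1}) and scalar functions $u,v$ that
\begin{align}
\|B_T^\alpha\partial_\alpha u\|_{H^{\sigma-1,\kappa'-\half}}&\lesssim\|B\|\,\|u\|_{Y^\sigma_0}\,,\label{N1}\\
\|(J_j+\partial_jG-\HH B_j)_T\|_{H^{\sigma-1,\kappa'-\half}}&\lesssim\|B\|\,,\label{N2}\\
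\|B_T^\alpha\partial_\alpha u\|_\N&\lesssim\|B\|\,\|u\|_{Y^l_\theta}\,,\label{N3}\\
\|G_T\|_\N&\lesssim\|B\|\,,\label{N4}\\
\|\partial^\alpha u\,\partial_\alpha v\|_\N&\lesssim\|u\|_{Y^l_\theta}\|v\|_{Y^l_\theta}\,,\label{N5}\\
\|uv\|_\N&\lesssim\|u\|_{Y^l_\theta}\|v\|_\N\,.\label{N6}
\end{align}
In (\ref{N0})--(\ref{N4}) the constants may depend on an upper bound for $\|A\|$ or $\|B\|$, but not on $T$. The proofs use only multilinear estimates and identities which are linear in $B,G,\M,E$. Hence they also bound the difference of the left sides for two solutions, with $\|A-A'\|$ or $\|B-B'\|$ on the right.

\begin{proof}[Proof of Theorem \ref{Thm1}, assuming (\ref{N0})--(\ref{N6})]
Let first $n=3,4$.

\emph{1. Bounds for $B$.} On an interval $[0,T]$ where $B$ exists, put
$$x(T)=\|(\Box\mathbf B)_T\|_{H^{\sigma-1,\kappa-\half}}+\|h_T\|_{H^{\sigma+\kappa-\half,0}}\,.$$
This is continuous in $T$, and $x(0)=0$. Write (\ref{B0}) as $(\partial_t+\Lambda)B_0=v+h$. Then
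\begin{align*}
\sup_t|\wt B_0|&\le|\wt a_0|+\ang\xi^{-1}\sup_t|\wt v|+\ang\xi^{-\half}\|\wt h\|_{L^2(0,T)}\,,\\
|\wh{(B_0)_T}|&\lesssim\ang k^{-1}\big(|\wh{v_T}|+|\wh{h_T}|+\sup_t|\wt B_0|\big)\,.
\end{align*}
With (\ref{L1}) and (\ref{L2}) for $\mathbf B$, this gives $\|B\|\lesssim R+x(T)$.

Conversely $x(T)\le T^{0+}C(\|B\|)$. For $\Box\mathbf B$ this follows from (\ref{N1}), (\ref{N2}) and (\ref{L3}). The function $h$ does not contain $\partial_tB_0$. Its quadratic terms are estimated by (\ref{P1}) and (\ref{L4}). Its cubic terms are estimated by (\ref{P2}) and (\ref{L4}), with the third factor in $L^\infty_tH^\sigma$. By continuity, $x(T)\le1$ as long as $T\le T(R)$. The same estimates for differences show, after decreasing $T(R)$, that $B$ is a Lipschitz function of the data.

We apply the Lipschitz bound to $B$ and its spatial translates. Using also (\ref{gauge}), we see that $B[t]$ stays bounded in $H^{\sigma+1}\times H^\sigma$. Since $\sigma+1>\frac n2$, the smooth solution exists on all of $[0,T(R)]$.

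\emph{2. Bounds for $V$.} Let $y(T)$ be the norm of $(\Box V,\Box W)_T$ in $H_\theta^{l-1,\kappa-\half}$. By (\ref{L2}) it controls $V-1$ and $W-1$ in $Y^l_\theta$. By (\ref{form}), (\ref{N3})--(\ref{N6}) and (\ref{L3}) we have $y(T)\le T^{0+}C(R,y(T))$. As before, $V-1$ and $W-1$ are bounded and Lipschitz in $Y^l_\theta$ for $T\le T(R)$. Using translates and $H^l_\theta\subset L^\infty$, we see that $V$, $W$ and $\partial_{t,x}V$ stay bounded. So the smooth solution of (\ref{V}) exists on $[0,T(R)]$.

\emph{3. Bounds for $A$ and $F$.} Proposition \ref{fix} gives
$$H^l_\theta\cdot H^m\subset H^m\ \ (|m|\le\sigma)\,,\qquad H^{l-1}_\theta\cdot H^s\subset H^{s-1}\,,\qquad H^{l-1}_\theta\cdot H^r\subset H^{-p}\,.$$
In the last inclusion we need $p\ge1-r$ and $p+2(s+r)>\frac n2$. Note that $s+r>0$ and $H^{l-1}_\theta\subset H^s$. By (\ref{AV}) we obtain bounds for $A$ in $H^s$, for $F$ in $H^r$ and for $\partial_tA_j$ in $H^{s-1}$. Moreover $\partial_tA_0=\partial^jA_j$.

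By (\ref{YM}) and the Bianchi identity, $\partial_tF$ consists of terms $\nabla F$ and $[A,F]$. The entries of the latter lie in $H^\sigma\cdot H^r+H^{l-1}_\theta\cdot H^r\subset H^{-p}$. For $n=4$ we may take $p=1-r$. For $n=3$ this choice is possible if $r>-\frac3{10}$. Otherwise any $p>\frac32-2(3r+1)=-\half-6r$ is possible, with $s$ close to $2r+1$. All these bounds are Lipschitz in the data.

For $n\ge5$ only Step 1 is needed, with (\ref{N0}), (\ref{L1}) and (\ref{L3}). The bounds for $F$ then follow from the Sobolev multiplication law.

Smooth solutions of (\ref{YM3}) are unique, and they are $g$-valued if the data are. Proposition \ref{dense} now gives the extension to rough data. The equations persist in the limit because $s>0$ and $s+r>0$.
\end{proof}

We close this section with the null structure of (\ref{B1}).

\begin{lemma}\label{maj}
There is a function $B^\sharp\ge|\wh{B_T}|$ whose $(\lambda,d)$-pieces satisfy $\|\cdot\|_*\le c_\lambda\lambda^{-\sigma}$, with $\|c_\lambda\|_{\ell^2}\lesssim\|B\|$, such that
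\begin{align}
|\wh{G_T}|+|\wh{\HH_T}|&\lesssim(\ang\xi w)^{\half}B^\sharp\,,\label{M1}\\
|\wh{(\partial_\alpha B)_T}-ik^*_\alpha\wh{B_T}|&\lesssim\min\big(w,(\ang\xi w)^{\half}\big)B^\sharp\,,\label{M2}\\
|L(k)\cdot\wh{B_T}|&\lesssim(w/\ang\xi)^{\half}B^\sharp\,.\label{M3}
\end{align}
\end{lemma}
\begin{proof}
Let $B^\sharp$ be the sum of the majorants (\ref{X}) of $B$ and of $\Lambda^{-1}\partial_t\mathbf B$, plus $(\ang\xi w)^{-\half}(|\wh{G_T}|+|\wh{\HH_T}|)$. The last term is controlled by (\ref{P1}) and (\ref{P2}). In (\ref{M2}) only $\alpha=0$ matters. For $w\le\ang\xi$ we use $\wh{(\partial_tB)_T}=i\tau\wh{B_T}+O(m_2)$. For $w\ge\ang\xi$ we estimate the two terms separately and use $\partial_tB_0=\partial^jB_j-G$. Finally (\ref{M3}) follows from (\ref{gauge}), (\ref{M1}) and (\ref{M2}).
\end{proof}

Estimate (\ref{M3}) is a version of the null structure of $B^\alpha\partial_\alpha$ used in \cite{ST}. The next lemma shows that a null component of $\M$ gains a small factor from each of its two inputs.

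\begin{lemma}\label{null}
Let $L=(1,e)$ with $|e|=1$, let $\rho\ge1$, and let $k$ lie within $O(\rho)$ of the line $\R L$. For $k_3+k_4=k$ put $\lambda_j=\ang{\xi_j}$, $d_j=w(k_j)$, $N=\max(\lambda_3,\lambda_4)$, $\phi_j=\angle(\omega_j,e)$ and
$$\Gamma_j=\phi_j+(d_j/\lambda_j)^{\half}+\min(1,\rho/\lambda_j)\,.$$
Then $|L\cdot\wh{\M_T}(k)|\lesssim\int q\,B^\sharp(k_3)B^\sharp(k_4)\,dk_3$, where
$$q=\min\Big(N\Gamma_3\Gamma_4+|L\cdot k|\ ,\ N+(N\max(d_3,d_4))^{\half}\Big)\,.$$
\end{lemma}
\begin{proof}
The second bound is immediate from (\ref{M1}) and (\ref{M2}). For the first, let $k_4$ be the frequency of the differentiated factor, or of $B_\beta$ in the term $\HH B_\beta$. By Lemma \ref{maj} the symbols of the three terms of $L\cdot\M$ are bounded by
$$\lambda_4(\Gamma_3+\phi_4)\Gamma_4+\min\big(d_4,(\lambda_4d_4)^{\half}\big)+\lambda_3\Gamma_3\Gamma_4\,.$$
This is $\lesssim N\Gamma_3\Gamma_4$ if $\Gamma_3\ge1$. So let $\Gamma_3<1$. Then $k$ and $k_3$, and hence $k_4$, lie within $O(\lambda_3\Gamma_3)$ of $\R L$. This implies $\lambda_4\phi_4\lesssim\lambda_3\Gamma_3$, which settles the first term. Moreover
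$$d_4\lesssim1+|L\cdot k_4|+\lambda_4\phi_4^2\lesssim|L\cdot k|+\lambda_3\Gamma_3^2+N\Gamma_3\Gamma_4\,.$$
We also have $d_4\le\lambda_4\Gamma_4^2$, and $\min(\lambda_3\Gamma_3^2,\lambda_4\Gamma_4^2)\le N\Gamma_3\Gamma_4$. This settles the second term.
\end{proof}

\section{Proof of the nonlinear estimates in the case $n\ge5$}

\noindent{\bf Convention for Sections 5 and 6.} We argue by duality and use the notation of Proposition \ref{tri}. The inputs give the pieces $f_1,f_2$, and the test function gives $f_0$. Every dyadic frequency block is normalized in its space. If the target space is $H^{\sigma-1,\kappa'-\half}$, this means $\|f_0\|_*\lesssim\lambda_0^{\sigma-1}d_0^{\kappa'}$. Put $\nu=\min(\lambda_1,\lambda_2)$. We call a term \emph{acceptable} if it is $\lesssim(\nu d)^{0-}$. Acceptable terms can be summed, by Cauchy-Schwarz in the two largest frequencies. Note that $\mu^{-\gamma}\eta d^{\kappa'}\lesssim(\mu d)^{0-}$.

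\medskip
Let $n\ge5$ and $A^\flat=|\wh{A_T}|+\ang\xi^{-1}|\wh{(\partial_tA)_T}|$. Its $(\lambda,d)$-pieces satisfy $\|\cdot\|_*\lesssim\lambda^{-\sigma}$. The quadratic terms of (\ref{YM3}) are majorized by $A^\flat*A^\flat$, with the larger input frequency as symbol. The cubic term is $\HH A$, and $\HH_T\in H^{\sigma-\half,0}$ by (\ref{P2}).

We use a localized form of the $\mathcal L^1_t\mathcal L^\infty_x$-norm of \cite{KS}:
$$\Z(\mu)=\sup\int_\Omega A^\flat\,\wh v\,dk\,,\qquad\Omega=\{\ang\xi\sim\mu\,,\ w\sim d\,,\ \omega\in c\}\,.$$
The supremum is taken over $1\ll d\lesssim\mu$, over caps $c$ of radius $\Theta$, and over all $v$ with $0\le\wh v\in L^1$ and $\|v\|_{L^\infty_tL^1_x}\le1$.

\begin{lemma}\label{Zlem}
$\Z(\mu)\lesssim\mu^{-\gamma+}$.
\end{lemma}
\begin{proof}
We use the improved Strichartz estimate of \cite[Appendix]{KT}. It states that for $n\ge4$, if $\wt u$ is supported in a cube of side $\rho'\lesssim\lambda$ on which $|\xi|\sim\lambda$, then $\|e^{\pm it|\nabla|}u\|_{L^2_tL^\infty_x}\lesssim\lambda^{\half}(\rho')^{\frac n2-1}\|u\|_{L^2}$. Let $f_j$ be a piece which lives in an $\ell\times\rho'$-box, and let $u_j$ be its inverse Fourier transform. We cut the box into cubes and use the transfer principle. For $d_j\ge\lambda_j$ or $\lambda_j\sim1$ we use Bernstein's inequality instead. This gives
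\begin{equation}\label{Str}
\|u_j\|_{L^2_tL^\infty_x}\lesssim\big(\lambda_j\ell(\rho')^{n-3}\big)^{\half}\min(1,\lambda_j/d_j)^{\half}\|f_j\|_*\,.
\end{equation}
Because of the factor $\min(1,\lambda_j/d_j)^{\half}$, the sums over modulations below cost only logarithms.

The spatial frequencies of $\Omega$ lie in a $\mu\times\rho$-box $S$, and $\rho^{-2}|S|^{\half}\lesssim\mu^{\frac n2-2}$ since $n\ge5$. Integrating by parts in $t$, we find on $\Omega$
$$\rho^2A^\flat\lesssim|\wh{(\Box A)_T}|+\mu\,m(\xi)\,,\qquad\|m\|_{L^2}\lesssim\mu^{-\sigma}\,.$$
Since $\int\wh v\,d\tau\lesssim1$ for every $\xi$, the second term contributes $\rho^{-2}|S|^{\half}\mu^{1-\sigma}\lesssim\mu^{-\gamma}$.

For the first term we must estimate $I'=\rho^{-2}\int_\Omega(f_3*f_4)\wh v$. Let $M\le N$ be the two input frequencies. We have
\begin{align}
I'&\lesssim\rho^{-2}\sum_i\|u_{3,i}\|_{L^2_tL^\infty_x}\|u_{4,i}\|_{L^2_tL^\infty_x}\,,\label{Za}\\
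I'&\lesssim\mu^{\frac n2-2}\|u_3u_4\|_{L^1_tL^2_x}\,.\label{Zb}
\end{align}
In (\ref{Za}) the index $i$ runs over the tiling by $S$. In (\ref{Zb}) we used that $v_S$, defined by $\wh{v_S}=1_S\wh v$, satisfies $\|v_S\|_{L^\infty_tL^2_x}\lesssim|S|^{\half}$. Cutting into cubes of side $M$ and using (\ref{Str}) gives
\begin{equation}\label{Zc}
\|u_3u_4\|_{L^1_tL^2_x}\lesssim M^{\frac n2-1}\lambda_4^{\half}\min(1,\lambda_4/d_4)^{\half}\|f_3\|_{L^2}\|f_4\|_*\,.
\end{equation}
For the cubic term let $f_3$ be a dyadic frequency block of $|\wh{\HH_T}|$. Then (\ref{Zb}) and (\ref{Zc}) give $\mu^{\frac n2-2}N^{1-\sigma}M^{-\gamma}$, whose sum is $\lesssim\mu^{-\gamma+}$.

For the quadratic terms we need $NI'$. If $M\gtrsim\mu$, then $M\sim N$, and (\ref{Za}) gives $NI'\lesssim\rho^{n-5}\mu N^{2-2\sigma}\lesssim N^{-2\gamma}$. So let $\lambda_3=M\ll\mu\sim N$ and $D=\max(d,d_3,d_4)$. By (\ref{G1}), $f_3$ may be restricted to one sector of angle $O(\min(1,D/M)^{\half})$. Thus (\ref{Str}) gives $\|u_3\|_{L^2_tL^\infty_x}\lesssim M^{-\gamma}\min(M,D)^{\half}$, and the same bound holds for the $\ell^2$-sum over its tiles. By (\ref{G2}) there are four cases.
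\begin{itemize}
\item $D\sim d$. By (\ref{Za}), $NI'\lesssim\rho^{-2}\mu\cdot M^{-\gamma}d^{\half}\cdot\mu^{1-\sigma}\rho^{\frac{n-3}2}\lesssim(M\mu)^{-\gamma}$.
\item $D\sim d_4$. By (\ref{Zb}) with $u_4\in L^2_{t,x}$, $NI'\lesssim(M\mu)^{-\gamma}\min(1,M/D)^{\half}$.
\item $f_3$ is dominant and $D\sim\mu$. By (\ref{Zb}) and (\ref{Zc}), $NI'\lesssim(M\mu)^{-\gamma}$.
\item $f_3$ is dominant and $D\lesssim M$. We use $\bar u_4v_S$ as test function in the definition of $\Z(M)$. This gives $NI'\lesssim\mu^{-\gamma}\Z(M)$.
\end{itemize}
Altogether $\Z(\mu)\lesssim\mu^{-\gamma+}(1+\sum_{M<\mu}\Z(M))$. The discrete Gronwall inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of (\ref{N0})]
The cubic term is covered by (\ref{P2}) and (\ref{P3}). Since $K\le\mu^{\frac n2-1}$, estimate (\ref{T3}) bounds a noncritical quadratic term by
$$\lambda K\eta\,\lambda_0^{\sigma-1}d^{\kappa'}(\lambda_1\lambda_2)^{-\sigma}\lesssim\mu^{-\gamma}\eta d^{\kappa'}(\lambda_0/\lambda)^{2\sigma-1}\,,$$
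which is acceptable. In the critical case with $\lambda_0=\mu$, estimate (\ref{T4}) adds a factor $(\lambda/\mu)^{\half}$. This is harmless because $2\sigma-1>2$. In the critical case with a low frequency input we cut into sectors of angle $\Theta$. The product of the two high frequency factors then serves as test function in $\Z(\mu)$. We obtain $\Z(\mu)d^{\kappa'}$, which is acceptable by Lemma \ref{Zlem}.
\end{proof}

\section{Proof of the nonlinear estimates in the cases $n=3$ and $n=4$}

By the definition of the norms we may assume that an input from $Y^l_\theta$ or $\N$ lives in a single $\rho_j$-tube, with $\rho_j\ge\lambda_j^{\half}$. For $u\in Y^l_\theta$ the pieces of $\ang k\ang\xi^{-1}|\wh u|$ then satisfy
$$\|f_j\|_*\lesssim\lambda_j^{-l}d_j^{-\kappa}(\lambda_j/\rho_j)^\theta\,.$$
The pieces of a test function for $\N$ satisfy
\begin{equation}\label{test}
\|1_{\omega\in c}f_0\|_*\lesssim\lambda_0^{l-1}d_0^{\kappa'}\phi^\theta\qquad\text{for all caps $c$ of radius } \phi\gtrsim\lambda_0^{-\half}\,.
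\end{equation}
If $f_j$ lives in a $\rho_j$-tube, then (\ref{G1}) confines $\pm\omega_0$ to a cap of radius $\phi\sim\rho_j/\lambda_j+\lambda\rho/(\lambda_0\lambda_j)\gtrsim\lambda_0^{-\half}$. The tube weights of $f_0$ and $f_j$ therefore combine to
\begin{equation}\label{tube}
\phi^\theta(\lambda_j/\rho_j)^\theta\lesssim(\lambda/\lambda_0)^\theta\delta_j^{-\theta}\,.
\end{equation}

The following lemma is the central step.

\begin{lemma}\label{key}
Consider a critical interaction with $\lambda_1=\mu$. Let $\|f_0\|_*,\|f_2\|_*\le1$, and let $f_2$ live in a $\rho_2$-tube. Then, with $k_1$ restricted to $\ang{\xi_1}\sim\mu$, $w(k_1)\sim d$,
$$I_L:=\int_{k_0+k_1+k_2=0}|L(k_2)\cdot\wh{B_T}(k_1)|\,f_2(k_2)f_0(k_0)\lesssim\delta_2^{\half}\mu^{-\kappa_0+}\,.$$
\end{lemma}
\begin{proof}
Write $L=L(k_2)$ and $k_1=k=(\tau,\xi)$. Then $|\tau^2-|\xi|^2|\sim\rho^2\sim\mu d$ and $L=\pm k/|\xi|+O(\Theta)$. Note that $\Theta K\mu^{-\sigma}\le\mu^{-\gamma}$. By (\ref{M3}) we have $|L\cdot\wh{B_T}|\lesssim\Theta B^\sharp$, so (\ref{T1}) gives the rough bound
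\begin{equation}\label{rough}
I_L\lesssim\mu^{-\gamma}d^{\half}\delta_2\,.
\end{equation}
To improve it we insert (\ref{B1}). Integration by parts gives
\begin{equation}\label{ins}
(\tau^2-|\xi|^2)\wh{B_T}=\wh{\M_T}+ik\,\wh{G_T}+\big[e^{-it\tau}Z(t)\big]_{t=0}^{t=T}\,.
\end{equation}
Here $Z_j=i\tau\wt B_j+\partial_t\wt B_j$ and, by (\ref{gauge}), $Z_0=i\tau\wt B_0+i\xi^j\wt B_j$. We multiply (\ref{ins}) by $L$ and apply Lemma \ref{null}. This leaves three contributions.

\emph{1. The boundary terms.} The Gauss law (\ref{Gauss}) gives $k\cdot Z=i(|\xi|^2-\tau^2)\wt B_0+i\wt E$. Hence $\rho^{-2}|L\cdot Z|\lesssim d^{-1}m(\xi)$, where
$$m=1_{\ang\xi\sim\mu}\big(\Theta|\wt B|+\Theta\mu^{-1}|\partial_t\wt{\mathbf B}|+\mu^{-2}|\wt E|\big)\,.$$
The function $E(t)$ is a sum of products from $H^\sigma\cdot H^{\sigma-1}$. A $\mu\times\rho$-box $S$ meets a ball of radius $M$ in measure $\lesssim\rho^2\min(M,\mu)^{n-2}$. By tiling and Young's inequality,
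$$\|1_{\ang\xi\sim\mu}\wt E\|_{L^2(S)}\lesssim\sum\rho\min(\lambda_3,\lambda_4,\mu)^{\frac n2-1}\lambda_3^{-\sigma}\lambda_4^{1-\sigma}\lesssim\rho\mu^{1-\sigma}\,,$$
where the sum runs over all input frequencies compatible with the output frequency $\mu$. So $\|m\|_{L^2(S)}\lesssim\Theta\mu^{-\sigma}$. By (\ref{T5}), with the supremum over sectors taken on $m$, the contribution is $\lesssim\mu^{-\gamma}\delta_2^{\half}$.

\emph{2. The terms with the factor $|L\cdot k|$.} These are bounded by $\rho^{-2}|L\cdot k|\,U$, where $U=|\wh{G_T}|+B^\sharp*B^\sharp$. By (\ref{P1}) and (\ref{P2}), $\ang\xi^{\sigma-\half}U\in L^2$. Since $w(k+k_2^*)\lesssim d'$, expanding the Minkowski square of $k+k_2^*$ gives
$$|L\cdot k|\lesssim d'+\rho^2/\lambda\lesssim d/\Xi\,.$$
So we have a piece with $\|\cdot\|_*\lesssim\Theta\mu^{-\sigma}\Xi^{-1}$. By (\ref{T4}) the contribution is again $\lesssim\mu^{-\gamma}\delta_2^{\half}$.

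\emph{3. The quadrilinear terms.} It remains to estimate
$$\rho^{-2}N\int_{k_0+k_2+k_3+k_4=0}\Gamma_3\Gamma_4\,f_0f_2f_3f_4\,,$$
where $f_3,f_4$ are pieces of $B^\sharp$ with frequencies $M\le N$, and $k=k_3+k_4$ is restricted as above. Either $N\sim\mu$, or $N\sim M\gg\mu$. If $\max(d_3,d_4)\gg N$, then $d_3\sim d_4$ and $N\Gamma_3\Gamma_4\gtrsim d_3$. In that case the second bound of Lemma \ref{null} gains a factor $(N/d_3)^{\half}$. So the sum over $d_3,d_4$ costs only $N^{0+}$.

Since $\angle_{02}\lesssim\rho/\lambda$, we may cut $f_0$ and $f_2$ into matching sectors of this angle. Then $f_0$ lives in a $\rho$-tube and $f_2$ in a $\delta_2\rho$-tube. In $\Gamma_j$ we may replace $\omega_2$ by $\omega_0$ at the cost of $O(\rho/\lambda)$. Now we drop the restriction on $k$. We pair the factor of frequency $N$ with $f_2$ and the other one with $f_0$, and use Cauchy-Schwarz and Corollary \ref{bil2}. The result is
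$$N^{0+}\rho^{-2}N\cdot\rho(\delta_2\rho)^{\frac{n-3}2}N^{-\sigma}\cdot\min(\rho,M)^{\frac{n-1}2}M^{-\sigma}\,.$$
For $N\sim M\gg\mu$ this decays like $N^{1-2\sigma+}$. The last factor is at most $\rho^{\half-\gamma_1}$. Hence the sum over $M$ and $N$ is
\begin{equation}\label{quad}
\lesssim\delta_2^{\frac{n-3}2}\,\Theta^{\frac{n-4}2}\rho^{-\gamma_1}\mu^{-\gamma+}\,.
\end{equation}

For $n=4$ this proves the lemma. For $n=3$ we have shown that $I_L$ is bounded by $\mu^{-\gamma}\delta_2^{\half}$ plus the minimum of (\ref{rough}) and (\ref{quad}). Since $d/\Theta\sim\rho$, the geometric mean of these two bounds is
$$\delta_2^{\half}\rho^{\frac14-\frac{\gamma_1}2}\mu^{-\gamma+}\le\delta_2^{\half}\mu^{-\kappa_0+}\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of (\ref{N1}) and (\ref{N3})]
For (\ref{N1}) read $(\sigma,0)$ in place of $(l,\theta)$. Let $f_1$ come from $B^\sharp$ and $f_2$ from $u$. By (\ref{M3}) and (\ref{G1}) the symbol is $\lesssim\lambda_2\Theta$. In the noncritical case (\ref{T3}) and (\ref{tube}) give the bound
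\begin{equation}\label{main}
\mu^{-\gamma}\eta d^{\kappa'}\,\Pi\,,\qquad\Pi=\Big(\frac\mu{\lambda_1}\Big)^\sigma\Big(\frac{\lambda_0}{\lambda_2}\Big)^{l-1}\Big(\frac\lambda{\lambda_0}\Big)^\theta\,.
\end{equation}
If $\lambda_1=\mu$, then $\Pi\sim1$. If $\lambda_2=\mu$, then $\Pi\sim(\mu/\lambda)^{\sigma+1-l}\le1$. If $\lambda_0=\mu$, then $\Pi\lesssim(\mu/\lambda)^{2\sigma-1}$ by (\ref{par1}). So (\ref{main}) is acceptable. There are three critical cases.

1. $\lambda_0=\mu$. By (\ref{T4}) we get (\ref{main}) times $\Xi^{\half}$. This is acceptable by (\ref{hh}), because $\kappa'<\kappa_0$.

2. $\lambda_1=\mu$. We write $k_2=\pm|\xi_2|L(k_2)+O(d')$. By (\ref{T1}), $d'I\lesssim dK\delta_2\lesssim\lambda\Theta K\delta_2$, so the error term obeys (\ref{main}). By Lemma \ref{key} and (\ref{tube}) the main term is $\lesssim\mu^{-\kappa_0+}d^{\kappa'}$, which is acceptable.

3. $\lambda_2=\mu$. For (\ref{N1}) we have $\Pi\sim\mu/\lambda$, which absorbs the factor $\Xi^{\half}$ in (\ref{T4}). For (\ref{N3}) we use (\ref{T6}), (\ref{test}) and $(\mu/\rho_2)^\theta\le(\Theta\delta_2)^{-\theta}$. Since $\Xi\le d/d_0$,
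\begin{equation}\label{k1}
d_0^{\kappa'}d^{-\kappa}\,\Xi^{\half-\theta}\le d^{\kappa_1}\,.
\end{equation}
We obtain the bound $\mu^{1-l+}\Theta K\lambda^{l-1-\sigma}d^{\kappa_1}\lesssim\mu^{-\gamma+}d^{\kappa_1}$. It is acceptable by (\ref{par2}).
\end{proof}

\begin{proof}[Proof of (\ref{N2})]
The term $\HH B_j$ is covered by Corollary \ref{prod}. By (\ref{Rb}) and (\ref{G1}), the symbol of $J_j+\partial_jG$ is $\lesssim\lambda\rho/\lambda_0\sim\nu\Theta$. By symmetry we may assume $\lambda_2\le\lambda_1$. Then the proof of (\ref{N1}) applies with both pieces taken from $B^\sharp$, and its second critical case does not occur.
\end{proof}

\begin{proof}[Proof of (\ref{N4})]
The symbol of $G$ is $\lesssim\lambda/\lambda_0$. We take the supremum over sectors on $f_0$, which by (\ref{test}) gains a factor $\Theta^\theta$. In the noncritical case (\ref{T3}) and $\gamma'\le\gamma$ give the bound
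\begin{equation}\label{Gb}
\Theta^{\theta-\frac{5-n}2}\,\mu^{\gamma'-2\gamma}\,d^{\,b}\,\eta\,(\lambda_0/\lambda)^{b'}
\end{equation}
with $b=\kappa'$ and $b'=2\sigma-1$.

In the critical case with $\lambda_0=\mu$ there is an extra factor $\Xi^{\half}\le\min(\lambda/\mu,d)^{\half}$. As in (\ref{hh}), this leads to (\ref{Gb}) with $b=\kappa'+\gamma-\kappa_0+$ and some $b'>0$.

In the critical case with a low frequency input we split that input according to (\ref{X}). For the part $w^{-1}m_2$, estimate (\ref{T5}) gives (\ref{Gb}) with $b=\kappa'$. The part $m_1$ has an additional factor $d^{-\kappa}$. For it, (\ref{T6}) and (\ref{k1}) give (\ref{Gb}) with $b=\kappa_1$, up to a factor $\mu^{0+}$.

In all cases $b<\gamma$. For $1\le d\le\mu$ the expression (\ref{Gb}) is a multiple of a power of $d$, so it suffices to check the endpoints. At $d=\mu$ the exponent of $\mu$ is $\gamma'-2\gamma+b<0$. At $d=1$ it is $\gamma'-2\gamma+\frac{5-n}4-\frac\theta2$, which is negative by (\ref{par1}). For $d\gg\mu$ only $b=\kappa'<\half$ occurs, and $\eta$ provides the decay in $d$. So all terms are acceptable.
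\end{proof}

\begin{proof}[Proof of (\ref{N5}) and (\ref{N6})]
Now both inputs live in tubes. We apply (\ref{tube}) to the one with the higher frequency. The other has the weight $(\nu/\rho_j)^\theta\le(\nu/\rho)^\theta\delta_j^{-\theta}$. Since $\nu/\mu\sim\lambda/\lambda_0$, all tube weights together are $\lesssim\frac\lambda{\lambda_0}(\Theta\delta_1\delta_2)^{-\half}$. Put
$$K_1=\frac{\lambda^2}{\lambda_0}(\mu\rho^{n-1}\delta_1\delta_2)^{\half}\,.$$
Then
\begin{equation}\label{alg}
K_1\cdot\frac\lambda{\lambda_0}(\Theta\delta_1\delta_2)^{-\half}\cdot\lambda_0^{l-1}(\lambda_1\lambda_2)^{-l}\lesssim\Big(\frac\lambda{\lambda_0}\Big)^{3-\frac n2-l}\nu^{-\gamma'}\lesssim\nu^{-\gamma'}\,.
\end{equation}

In (\ref{N5}) the symbol is $q=|k_1\cdot k_2|\,\lambda_1\lambda_2\ang{k_1}^{-1}\ang{k_2}^{-1}\lesssim\lambda_1\lambda_2$. Note that $2k_1\cdot k_2=k_0\cdot k_0-k_1\cdot k_1-k_2\cdot k_2$. We claim that for normalized pieces
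$$qI\lesssim K_1\min(1,\nu/d)^{\half}\,.$$
If $d\lesssim\mu$, then $q\lesssim\sum\lambda_jd_j$, and we use (\ref{T2}). If $d\gg\mu$ and $\lambda_0\sim\lambda$, we use $q\lesssim\lambda\mu$ and (\ref{T3}). If $d\gg\mu$ and $\lambda_0\ll\lambda$, we use $q\lesssim\lambda\min(d,\lambda)$ and (\ref{T2}). This proves the claim. By (\ref{alg}) each term is $\lesssim\nu^{-\gamma'}d^{\kappa'}\min(1,\nu/d)^{\half}$. This is acceptable because $\kappa'<\min(\gamma',\half)$.

In (\ref{N6}) let $f_1$ come from $u$ and $f_2$ from $v$. Then $\|f_2\|_*\lesssim c'_{d_2}\lambda_2^{1-l}d_2^{1-\kappa'}(\lambda_2/\rho_2)^\theta$ with $\|c'\|_{\ell^2}\le1$. By (\ref{T2}), $\lambda_2d_2^{1-\kappa'}d_0^{\kappa'}I\lesssim K_1$ for normalized pieces. So (\ref{alg}) bounds each term by $\nu^{-\gamma'}d_1^{-\kappa}c'_{d_2}$. This suffices for the terms with $d_0,d_2\lesssim\max(\mu,d_1)$.

Let $d_0\sim d_2\gg\max(\mu,d_1)$. Then $\rho=\mu$, so the cap in (\ref{tube}) does not depend on $d$. Hence (\ref{test}) holds with an additional factor which is square summable in $d_0$, and we sum by Cauchy-Schwarz.

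In the remaining case $f_0$ or $f_2$ is dominant and $d\gg\mu$. By (\ref{G2}) this factor has frequency $\mu$, and $d\sim\lambda$. Then (\ref{T3}) improves (\ref{T2}) by the factor $(\mu/\lambda)^{\half}$, and the term is acceptable.
\end{proof}

This completes the proof of Theorem \ref{Thm1}.

\section{Proof of Theorem \ref{Thm2}}

We use data of Knapp type, as does \cite{H2}. To pass from a single Picard iterate to the solution itself we use analyticity, in the spirit of \cite{BT}.

In case (a) we may assume that (b) does not hold. In case (b) we prove that for $-\frac13<r<-\frac3{10}$ the norm $\|\partial_tF(t_0)\|_{H^{-p}}$ becomes unbounded whenever $p<p^*:=-\half-6r$. This suffices for such $r$, because $p^*>1-r$. It also settles $-\half<r\le-\frac13$, because then $1-r<\frac32$, and $p^*\to\frac32$ as the data exponent decreases to $-\frac13$. So in both cases Theorem \ref{Thm1} is available. Put $s^*=2\sigma-\frac{n+1}4$. In both cases $s^*<\sigma$.

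\emph{The data.} Choose $\mathfrak a,\mathfrak b\in g$ with $[\mathfrak a,\mathfrak b]\ne0$. Since $g$ has an invariant inner product, also $[[\mathfrak a,\mathfrak b],\mathfrak a]\ne0$. Let $c>0$ be a small constant and let $\lambda\to\infty$. In this section $\xi=(\xi_1,\xi')$ denotes coordinates, and
$$P(i,j,c)=\{i\lambda\le|\xi_1|\le j\lambda\,,\ |\xi'|\le c\lambda^{\half}\}\,.$$
Define real functions $\varphi_1,\varphi_2$ by
$$\wt\varphi_1=\lambda^{-\sigma-\frac{n+1}4}1_{P(2,3,c)}\,,\qquad\wt\varphi_2=\lambda^{-\sigma-\frac{n+1}4}1_{P(5,6,c)}\,.$$
In case (a) let $\psi=0$. In case (b) let $\psi$ be the real free wave with
$$\psi(t_0)=0\,,\qquad(\partial_t\partial_1\psi)^\sim(t_0,\xi)=\lambda^{-r-1}\cos(t_0\xi_1)\,1_{P(\frac{13}2,10,3c)}(\xi)\,.$$
We set
$$a_2=\mathfrak a\varphi_1+\mathfrak b\varphi_2\,,\quad\dot a_0=\partial_2a_2\,,\quad(a_1,\dot a_1)=-\mathfrak a\,\partial_3\psi[0]\,,\quad(a_3,\dot a_3)=\mathfrak a\,\partial_1\psi[0]\,,$$
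and let all other components vanish. These data are smooth and bounded in $H^\sigma\times H^{\sigma-1}$. They satisfy $\partial^je_j=0$ and $[a^j,e_j]=0$, so $z(a,\dot a)$ satisfies (\ref{Const}) for every $z\in\mathbb C$.

The bounds of Theorem \ref{Thm1} were proved for complex matrices. So for $|z|\le1$ the solutions exist on a common interval $[0,T]$ and obey these bounds uniformly. Let $t_0\le T$. As smooth solutions of (\ref{YM3}), they are holomorphic in $z$. Write $A=\sum z^mA^{(m)}$ and $F=\sum z^mF^{(m)}$. By Cauchy's inequalities the coefficients obey the same bounds.

\emph{The second iterate.} We have $A_2^{(1)}=\cos(t|\nabla|)a_2$ and $A^{(1)}_3=\mathfrak a\,\partial_1\psi$. The components $A_0^{(1)}$ and $A_1^{(1)}$ are smaller by a factor $\lambda^{-\half}$. Nonzero commutators occur only between $\varphi_2$ and one of $\varphi_1,\psi$. Therefore $\wt A^{(2)}$ is supported where $|\xi_1|\sim\lambda$ and $|\xi'|\lesssim\lambda^{\half}$. By Duhamel's formula and Cauchy-Schwarz, $|\wt A^{(2)}|\lesssim\lambda^{-2\sigma}$.

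Up to terms which contain $A_0^{(1)}$, we have $\Box A_0^{(2)}=[A_2^{(1)},\partial_tA_2^{(1)}]$. Let $x$ and $y$ be the lengths of the frequencies of $\varphi_1$ and $\varphi_2$. The symbol of this commutator is $[\mathfrak a,\mathfrak b]$ times
$$\frac{x-y}2\sin(t(x+y))+\frac{x+y}2\sin(t(x-y))\,.$$
For output frequencies with $|\xi_1|\ge6\lambda$, both $x+y$ and $|\xi|$ equal $|\xi_1|+O(c^2)$. So the first term is resonant, while the second gains a factor $\lambda^{-1}$ in Duhamel's formula. Thus for $|\xi_1|\ge6\lambda$
\begin{equation}\label{A2}
\wt A_0^{(2)}(t_0,\xi)=-t_0[\mathfrak a,\mathfrak b]\,m(\xi)\big(\cos(t_0\xi_1)+O(c^2)\big)+o(\lambda^{-2\sigma})\,.
\end{equation}
Here $m\ge0$ is supported in $P(7,9,2c)$, and is comparable there to $\wt\varphi_1*\wt\varphi_2$. The constants in this comparison and in $O(c^2)$ do not depend on $c$ or $t_0$. For large $\lambda$ we have $\int m\cos^2(t_0\xi_1)\,d\xi\gtrsim\int m\,d\xi$, again with such a constant. We now fix $c$ small.

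\emph{Case (a).} By (\ref{A2}) the $L^2$-norm of $\wt A_0^{(2)}(t_0)$ on $P(7,9,2c)$ is $\gtrsim\lambda^{-s^*}$, and $\wt A^{(1)}$ vanishes there. By Theorem \ref{Thm1} with the exponent $s^*-\epsilon$, the terms of order at least three contribute $O(z^3\lambda^{-s^*+\epsilon})$. With $z=\lambda^{-2\epsilon}$ the data tend to zero, and
$$\|A_0(t_0)\|_{H^s}\gtrsim\lambda^{s-s^*-4\epsilon}\,.$$
Assumption (a) means $s>s^*$. So this tends to infinity if $\epsilon$ is small.

\emph{Case (b).} By (\ref{YM}), $\partial_tF_{03}(t_0)$ differs from $\Phi(z)=[A^\alpha,F_{\alpha3}](t_0)$ by a term which is bounded in $H^{r-1}$. Hence $\Phi$ is bounded in $H^{-p^*-\epsilon}$ for $|z|\le1$. The terms $[A^{(1)\alpha},F^{(m)}_{\alpha3}]$, $m=1,2$, are bounded in $H^\sigma\cdot H^r\subset H^{r-1}$. The only other term of order at most three is $\Phi_3=[A^{(2)\alpha},F^{(1)}_{\alpha3}](t_0)$.

At time $t_0$ we have $F^{(1)}_{03}=\mathfrak a\,\partial_t\partial_1\psi$ and $F^{(1)}_{j3}=0$, up to errors of size $O(\lambda^{-r-\half})$ in $L^2$. By (\ref{A2}), for $|\xi|\le c\lambda^{\half}$,
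\begin{align*}
\wt\Phi_3(\xi)={}&\frac{t_0\lambda^{-r-1}}{(2\pi)^3}\,[[\mathfrak a,\mathfrak b],\mathfrak a]\int m(\zeta)\big(\cos(t_0\zeta_1)+O(c^2)\big)\cos(t_0(\xi_1-\zeta_1))\,d\zeta\\
&+o(\lambda^{-s^*-r})\,.
\end{align*}
Here $\int m\sim\lambda^{2-2\sigma}$. So $|\wt\Phi_3(\xi)|\gtrsim\lambda^{-s^*-r}$ whenever in addition $\mathrm{dist}(t_0\xi_1,2\pi\mathbb Z)\le c$. The $L^2$-norm of $\wt\Phi_3$ on $\{\frac c2\lambda^{\half}\le|\xi|\le c\lambda^{\half}\}$ is therefore $\gtrsim\lambda^{\frac34-s^*-r}=\lambda^{p^*/2}$. On this set all other terms of $\wt\Phi(z)$ contribute $O(\lambda^{(1-r)/2}+z^4\lambda^{(p^*+\epsilon)/2})$. With $z=\lambda^{-\epsilon}$ and small $\epsilon$ we conclude that for $1-r\le p<p^*$
$$\|\partial_tF(t_0)\|_{H^{-p}}\gtrsim\lambda^{\frac{p^*-p}2-3\epsilon}\to\infty\,.$$
This proves Theorem \ref{Thm2}. \qed

\section{Appendix: Proof of Proposition \ref{dense}}

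Let $\mathcal Y^m$ and $\mathcal X^m$ be the completions of the $g$-valued Schwartz functions under the norms $\|\nabla\varphi\|_{H^m}$ and $\||\nabla|^{-1}\varphi\|_{H^m}$. Then $\Delta:\mathcal Y^m\to\mathcal X^m$ is an isomorphism. Since $n\ge3$, the low frequency part of an element of $\mathcal Y^m$ has an integrable Fourier transform. For the same reason, a function whose Fourier transform is bounded and compactly supported lies in $\mathcal X^m$.

Let $a\in H^\sigma$ and $0<\epsilon<\gamma_1$, and let $m=r$ or $r\le m\le0$. The multiplication law and the preceding remarks show that commutation with $a$ maps $\mathcal Y^m$ to $H^{m+\epsilon}$, and $H^m$ to $\mathcal X^{m+\epsilon}$. Thus $D^jD_j-\Delta$ maps $\mathcal Y^m$ to $\mathcal X^{m+\epsilon}$, and depends continuously on $a$. As a map from $\mathcal Y^r$ to $\mathcal X^r$ it is compact. This follows from Rellich's theorem if $a\in C_0^\infty$, and by approximation in general. So $D^jD_j:\mathcal Y^r\to\mathcal X^r$ is a Fredholm operator of index zero.

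Suppose $D^jD_j\varphi=0$. Iterating the gain of $\epsilon$ derivatives, we get $\nabla\varphi\in L^2$. Integration by parts with the invariant inner product gives $D_j\varphi=0$. Then $|\varphi|$ is constant and lies in $L^{\frac{2n}{n-2}}$, so $\varphi=0$. Hence $D^jD_j$ is invertible.

Now let $(a,\dot a)$ be admissible. Choose smooth $a^{(i)}\to a$ in $H^\sigma$ and $f^{(i)}\to e$ in $H^r$, and let $D^{(i)}$ be the covariant derivative of $a^{(i)}$. Then $D^{(i)j}f^{(i)}_j\to0$ in $\mathcal X^r$. For large $i$ we can therefore solve $D^{(i)j}D^{(i)}_j\varphi^{(i)}=D^{(i)j}f^{(i)}_j$, and $\varphi^{(i)}\to0$ in $\mathcal Y^r$. Since $a^{(i)}$ and $f^{(i)}$ are smooth, the same iteration shows that $\nabla\varphi^{(i)}$ is smooth. The fields $e^{(i)}_j=f^{(i)}_j-D^{(i)}_j\varphi^{(i)}$ are smooth, satisfy the Gauss constraint and converge to $e$ in $H^r$. Defining $\dot a^{(i)}$ by (\ref{Const}), we obtain smooth admissible data which converge to $(a,\dot a)$. \qed

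\begin{thebibliography}{999999}
\bibitem[AFS]{AFS} P. d'Ancona, D. Foschi and S. Selberg: {\sl Atlas of products for wave-Sobolev spaces on $\R^{1+3}$}. Trans. Amer. Math. Soc. 364 (2012), 31--63.
\bibitem[AFS1]{AFS1} P. d'Ancona, D. Foschi and S. Selberg: {\sl Null structure and almost optimal local well-posedness of the Maxwell-Dirac system}. Amer. J. Math. 132 (2010), 771--839.
\bibitem[BT]{BT} I. Bejenaru and T. Tao: {\sl Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}. J. Funct. Anal. 233 (2006), 228--259.
\bibitem[G]{G} C. Gavrus: {\sl The gauge-invariant I-method for Yang-Mills}. arXiv:2208.01503.
\bibitem[H1]{H1} S. Hong: {\sl On the scaling critical regularity of the Yang-Mills system in the Lorenz gauge}. arXiv:2005.06323.
\bibitem[H2]{H2} S. Hong: {\sl A note on the smoothness of flow maps for the Yang-Mills system in the Lorenz gauge}. arXiv:2007.00531.
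\bibitem[KM]{KM} S. Klainerman and M. Machedon: {\sl Finite energy solutions of the Yang-Mills equations in $\R^{3+1}$}. Ann. of Math. 142 (1995), 39--119.
\bibitem[KS]{KS} S. Klainerman and S. Selberg: {\sl Bilinear estimates and applications to nonlinear wave equations}. Commun. Contemp. Math. 4 (2002), 223--295.
\bibitem[KT]{KT} S. Klainerman and D. Tataru: {\sl On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}. J. Amer. Math. Soc. 12 (1999), 93--116.
\bibitem[KrSt]{KrSt} J. Krieger and J. Sterbenz: {\sl Global regularity for the Yang-Mills equations on high dimensional Minkowski space}. Mem. Amer. Math. Soc. 223 (2013), no. 1047.
\bibitem[KrT]{KrT} J. Krieger and D. Tataru: {\sl Global well-posedness for the Yang-Mills equation in $4+1$ dimensions. Small energy}. Ann. of Math. 185 (2017), 831--893.
\bibitem[MS]{MS} M. Machedon and J. Sterbenz: {\sl Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations}. J. Amer. Math. Soc. 17 (2004), 297--359.
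\bibitem[OT]{OT} S.-J. Oh and D. Tataru: {\sl The hyperbolic Yang-Mills equation for connections in an arbitrary topological class}. arXiv:1709.08604.
\bibitem[P]{P} H. Pecher: {\sl Low regularity local well-posedness for the Yang-Mills equation in Lorenz gauge}. arXiv:1703.01949.
\bibitem[P1]{P1} H. Pecher: {\sl Low regularity well-posedness for the Yang-Mills system in Fourier-Lebesgue spaces}. arXiv:1911.05537.
\bibitem[S]{S} S. Selberg: {\sl Anisotropic bilinear $L^2$ estimates related to the 3D wave equation}. arXiv:0804.4302.
\bibitem[ST]{ST} S. Selberg and A. Tesfahun: {\sl Null structure and local well-posedness in the energy class for the Yang-Mills equations in Lorenz gauge}. J. Eur. Math. Soc. 18 (2016), 1729--1752.
\bibitem[St]{St} J. Sterbenz: {\sl Global regularity and scattering for general non-linear wave equations II. $(4+1)$ dimensional Yang-Mills equations in the Lorentz gauge}. Amer. J. Math. 129 (2007), 611--664.
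\bibitem[St1]{St1} J. Sterbenz: {\sl Besov well-posedness for high dimensional non-linear wave equations}. Ph.D. thesis, University of Maryland, 2003.
\bibitem[T]{T} T. Tao: {\sl Local well-posedness of the Yang-Mills equation in the temporal gauge below the energy norm}. J. Differential Equations 189 (2003), 366--382.
\bibitem[T1]{T1} T. Tao: {\sl Nonlinear dispersive equations. Local and global analysis}. CBMS Regional Conference Series 106, Amer. Math. Soc., 2006.
\bibitem[Ta]{Ta} D. Tataru: {\sl On the equation $\Box u=|\nabla u|^2$ in $5+1$ dimensions}. Math. Res. Lett. 6 (1999), 469--485.
\bibitem[Te]{Te} A. Tesfahun: {\sl Local well-posedness of Yang-Mills equations in Lorenz gauge below the energy norm}. Nonlinear Differential Equations Appl. 22 (2015), 849--875.
\end{thebibliography}
\end{document}
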